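\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\operatorname{CC}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xhdr}[1]{\vskip 6pt\noindent{\bf #1.}}

\title{The Convex Calibration Dimension of Label-Symmetric Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classifiers are judged by discrete losses but trained on convex surrogates. The number of real outputs that a consistent convex surrogate needs is called the convex calibration dimension of the loss. We determine it, up to a universal constant factor, for every loss that treats its $n$ labels symmetrically. The answer is read from the vertices of the partition of the simplex into decision regions. If the largest support of such a vertex is $\sigma$, then the dimension lies between $\sigma-1$ and $46(\sigma-1)$. The lower bound was known, and the upper bound is our main result.

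For classification with the option to abstain at cost $\alpha$, we show that $2\lfloor 1/(1-\alpha)\rfloor$ dimensions suffice for any number of labels. The previous bounds were $\lceil\log_2 n\rceil$ for $\alpha\le 1/2$ and $n-1$ otherwise. For $0<\alpha<1/2$ and $n\ge3$ the dimension is exactly two. We also prove that at $\alpha=1/2$, surrogates that embed the loss need exactly $\lceil\log_2 n\rceil$ dimensions. Embeddings can therefore be worse than general convex surrogates by an unbounded factor.
\end{abstract}

\section{Introduction}

Many prediction systems choose among a very large number of labels. The loss that measures their performance is discrete and hard to optimize. They are therefore trained to output a vector in $\R^d$ that minimizes a convex surrogate, and a link function turns the vector into a decision. The surrogate is \emph{calibrated} if near-optimal vectors lead to optimal decisions for every distribution of the label.

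Consider a service that files each document under one of a million categories or passes it to a human. A wrong category costs $1$ and the human costs $0.4$. The service should name a category if that category has probability above $0.6$, and should otherwise abstain. Estimating all the probabilities takes about a million outputs. A surrogate of Ramaswamy, Tewari and Agarwal~\cite{RTA18} takes twenty, one for each bit in the name of a category. Is that many necessary? Must the number grow with the set of labels at all? Which feature of a loss determines it?

Ramaswamy and Agarwal~\cite{RA16} made these questions precise. They defined the \emph{convex calibration dimension} $\CC(\ell)$ of a loss $\ell$ to be the least $d$ for which a calibrated convex surrogate exists. What is known about it can be summarized as follows.
\begin{enumerate}
\item[(1)] It is at most the affine dimension of the loss vectors, and at most $n-1$. The surrogates behind these bounds estimate a fixed list of expectations.
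\item[(2)] It is at least a quantity that counts the independent ties among optimal decisions at a single distribution.
\item[(3)] The two bounds agree for ordinary classification, where $\CC(\ell)=n-1$. For the filing service they are $n-1$ and $1$, and the logarithmic surrogate falls in between.
\end{enumerate}
We close the gap, up to a constant factor, for all losses that are invariant under renaming the labels. These include ordinary and top-$k$ classification, abstention, and the prediction of sets or ranked shortlists of labels.

\xhdr{Our results}
We start from an idea of Babaioff, Kleinberg and Paes Leme~\cite{BKP12}, who study the sale of information to a decision maker. They cut the simplex of beliefs into polytopes on which the value of the best decision is linear, and call the vertices the \emph{interesting posteriors}. Any belief can be split into interesting posteriors without changing that value. This reduces their search over signals to a finite linear program.

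The same finite set turns out to govern the dimension of convex surrogates. Let $\sigma(\ell)$ be the largest number of labels in the support of an interesting posterior of $\ell$.

\begin{theorem}\label{thm:main}
Every label-symmetric loss $\ell$ satisfies
\[
\sigma(\ell)-1\;\le\;\CC(\ell)\;\le\;46\,(\sigma(\ell)-1).
\]
\end{theorem}

The first inequality is a case of the lower bound in~\cite{RA16}. The second shows that this bound is tight up to a constant for all such losses, with no dependence on the number of labels or decisions. For abstention we obtain sharper constants.

\begin{theorem}\label{thm:abstain}
Let $\ell^\alpha$ be the loss for classification with abstention cost $\alpha\in(0,1)$, and let $n\ge 1/(1-\alpha)$. Then
\[
\Big\lceil \frac1{1-\alpha}\Big\rceil-1\;\le\;\CC(\ell^\alpha)\;\le\;2\Big\lfloor\frac1{1-\alpha}\Big\rfloor .
\]
If $n\ge3$ then $\CC(\ell^\alpha)\ge2$, with equality when $\alpha<1/2$.
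\end{theorem}

The filing service thus needs two outputs. The proofs have three parts. First, by checking linear inequalities at interesting posteriors, we show that an optimal decision involves few labels, each of them heavy compared with the labels left out. Second, we show that a single convex function can take measurements \emph{adaptively}, with early coordinates deciding what later coordinates measure. Third, we give an adaptive procedure that finds the heavy labels in a number of steps independent of $n$.

A standard way to design surrogates is to \emph{embed} the loss, representing each decision by one point of $\R^d$~\cite{FFW24}. Finocchiaro, Frongillo and Waggoner~\cite{FFW20} raised the question of whether this restriction ever costs dimensions. It does.

\begin{theorem}\label{thm:embedding-summary}
The least dimension of a convex surrogate that embeds $\ell^{1/2}$ is exactly $\lceil\log_2n\rceil$. For every $n$, the same loss has a calibrated polyhedral surrogate of dimension four.
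\end{theorem}

These results concern dimension only. Our surrogates become badly conditioned as $n$ grows, and we do not claim that they are statistically preferable to the logarithmic one. Section~\ref{sec:open} returns to this point.

\xhdr{Related work}
The connection between calibration and statistical consistency was developed by Bartlett, Jordan and McAuliffe~\cite{BJM06} and by Tewari and Bartlett~\cite{TB07}. Abstention goes back to Chow~\cite{Chow70}. The surrogate of~\cite{RTA18} has dimension $\lceil\log_2n\rceil$ and applies when $\alpha\le1/2$. To our knowledge it has not been improved, and nothing below $n-1$ was known for $\alpha>1/2$.

Finocchiaro, Frongillo and Waggoner~\cite{FFW20} characterize embeddability, treat dimension one in full, and bound the embedding dimension of abstention from below for small $n$. In~\cite{FFW21} they strengthen the lower bound of~\cite{RA16} using property elicitation. Theorem~\ref{thm:main} implies that for label-symmetric losses no lower bound can improve on~\cite{RA16} by more than a constant factor.

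Closest to our construction is the work of Agarwal and Agarwal~\cite{AA15}. They use vectors of quantiles as coarse estimates of the label probabilities, and obtain surrogates that are calibrated on restricted sets of distributions. Nueve et al.~\cite{NWKF24} also reduce dimension by restricting the distributions. We too use quantiles to locate heavy labels. We then measure the probabilities of the located labels exactly, inside the same convex function, and this gives calibration on the whole simplex.

Estimating one statistic after another has been fixed is familiar as conditional elicitability~\cite{EKT15}, and Frongillo and Kash~\cite{FK21} study how many statistics must be elicited together. The requirement in our setting is a single loss that is jointly convex in all coordinates. Finally, the guarantee in Section~\ref{sec:sweep} is modeled on stable sparse recovery. There, fixed linear sketches need $\Omega(k\log(n/k))$ rows~\cite{DIPW10}, and adaptivity is known to help~\cite{IPW11}.

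\section{Setting: Losses and Surrogates}\label{sec:setting}

The labels are $[n]=\{1,\dots,n\}$ with $n\ge2$. We write $\Delta$ for the simplex of distributions on $[n]$ and $e_y$ for the point mass at $y$. A \textbf{loss} $\ell$ is a finite family of vectors $\ell_r\in\R_+^n$, indexed by \emph{reports} $r$. Let $\gamma(p)$ be the set of reports that minimize $p\cdot\ell_r$. The \textbf{cell} of $r$ is the polytope $Q_r=\{p\in\Delta: r\in\gamma(p)\}$. A loss is \textbf{label-symmetric} if its set of loss vectors is closed under permutations of the coordinates.

\begin{defn}[Calibration~\cite{RA16}]
A \emph{surrogate} of dimension $d$ is a map $L:C\to\R_+^n$, where $C\subseteq\R^d$ is convex and each coordinate $L_y$ is a convex function. It is \emph{calibrated} for $\ell$ if there is a link $\psi$ from $C$ to the reports such that, for every $p\in\Delta$,
\[
\inf\{p\cdot L(u):\psi(u)\notin\gamma(p)\}\;>\;\inf\{p\cdot L(u):u\in C\}.
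\]
The least dimension of a calibrated surrogate is $\CC(\ell)$.
\end{defn}

Most of our surrogates are defined on boxes. Remark~\ref{rem:extension} extends them to all of $\R^d$.

\begin{example}\label{ex:losses}
The \emph{abstention loss} $\ell^\alpha$ has a report $a$ for each label, with $\ell_a(y)=\one\{y\ne a\}$, and a report $\bot$ with $\ell_\bot(y)=\alpha$. The \emph{set prediction loss} with price $\lambda\in(0,1)$ has a report for each $B\subseteq[n]$, with $\ell_B(y)=\one\{y\notin B\}+\lambda|B|$. The set $\{y:p_y>\lambda\}$ is an optimal report for it. Both losses are label-symmetric.
\end{example}

\subsection{Interesting Posteriors}

Following~\cite{BKP12}, we call the vertices of the nonempty cells the \textbf{interesting posteriors} of $\ell$. We let $\sigma(\ell)$ be the maximum of $|\supp q|$ over them.

\begin{observation}[Splitting]\label{obs:split}
Every $p\in Q_r$ is a mixture of interesting posteriors that lie in $Q_r$. Hence a linear inequality that holds at those posteriors holds throughout $Q_r$.
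\end{observation}

\begin{theorem}[Ramaswamy and Agarwal~\cite{RA16}]\label{thm:RA}
Let $p\in Q_r$. Let $\nu$ be the dimension of the space of directions $v$ such that $p\pm\epsilon v\in Q_r$ for some $\epsilon>0$. Then $\CC(\ell)\ge|\supp p|-\nu-1$.
\end{theorem}

At a vertex $\nu=0$, so $\CC(\ell)\ge\sigma(\ell)-1$ for every loss.

\subsection{Readouts}

Our surrogates do not depend on the entries of the loss. They produce an underestimate of $p$ that is exact on the labels that matter.

\begin{defn}[Readout]
A \emph{readout} of dimension $d$ is a continuous surrogate $L$ on a compact box $C\subset\R^d$, together with a continuous map $\hat p:C\to\R_+^n$. We require $\hat p(u)\le p$ coordinatewise whenever $u$ minimizes $p\cdot L$. The readout \emph{recovers} label $y$ at $p$ if $\hat p_y(u)=p_y$ at every such minimizer.
\end{defn}

The labels \textbf{named} by a report $r$ are $J_r=\{y:\ell_r(y)<\max_{y'}\ell_r(y')\}$. In the abstention loss, report $a$ names $\{a\}$ and $\bot$ names nothing.

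\begin{lemma}\label{lem:link}
Suppose that for every $p$ there is an optimal report all of whose named labels are recovered at $p$. Then the surrogate of the readout is calibrated for $\ell$.
\end{lemma}

The link charges each report its worst loss on the probability that $\hat p$ leaves unassigned, and picks the cheapest report. The proof is in Appendix~\ref{app:setting}.

\section{Labels Above a Fixed Threshold}\label{sec:threshold}

We begin with the simpler case in which every label that matters has probability at least a fixed $\tau$.

\begin{theorem}\label{thm:threshold}
For all $n$ and $\tau\in(0,1]$, there is a readout of dimension $2\lfloor1/\tau\rfloor$ that recovers, at every $p$, all labels with $p_y\ge\tau$.
\end{theorem}

We place label $y$ at the point $y$ of the real line. For later use we repeat the labels with period $n$, and write $d_y(z)$ for the distance from $z$ to $y+n\mathbb Z$. Fix two smooth functions $G,K:\R\to[0,1]$. The function $G$ is nondecreasing, equals $0$ on $(-\infty,-\frac14]$ and equals $1$ on $[\frac14,\infty)$. The function $K$ equals $1$ on $(-\infty,\frac13]$ and $0$ on $[\frac25,\infty)$. Define
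\[
G_y(z)=\sum_{j\ge0}G(z-y-jn),\qquad K_y(z)=K(d_y(z)).
\]
Both are smooth. The staircase $G_y$ rises by one at each copy of $y$, and is an integer wherever $d_y\ge\frac14$. At any $z$, at most one of the bumps $K_y(z)$ is nonzero.

\begin{example}[Two dimensions]
Let $\tau>\frac12$. On $[\frac12,n+\frac12]\times[0,1]$ consider, up to an additive constant,
\[
L_y(z,w)=\int_0^z\Big(G_y(x)+\eta x-\tfrac12\Big)\,dx\;+\;t\Big(\tfrac12w^2-wK_y(z)\Big),\qquad 0<t\ll\eta\ll 1/n.
\]
The first term makes $z$ an approximate median of $p$, so $z$ lands within $\frac14$ of any label with probability at least $\tau$. The variable $w$ occurs only in the second term. At a minimizer it therefore equals $\sum_yp_yK_y(z)$ exactly, and this is the probability of that label.

The second term is not convex. However, the Hessian of $L_y$ has diagonal entries at least $\eta-O(t)$ and $t$, and off-diagonal entry $O(t)$. So $L_y$ is convex for small $t$.
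\end{example}

\xhdr{Adaptive measurements}
The next lemma extends the example to any number of steps. It also lets a step ignore labels that earlier steps have found, which we will need in Section~\ref{sec:symmetric}.

\begin{defn}[Plan]\label{def:plan}
A \emph{plan} of length $S$ has a nondegenerate compact interval $I_s$ for each step $s\in[S]$. For each step $s$ and label $y$ it has two smooth functions on $\R^S$:
\begin{itemize}
\item a \emph{test} $V_{s,y}(z_1,\dots,z_s)$, with $\partial V_{s,y}/\partial z_s\ge\eta$ for a fixed $\eta>0$;
\item a \emph{weight} $\omega_{s,y}(z_1,\dots,z_{s-1})\in[0,1]$.
\end{itemize}
The weights must be \emph{nested}: for $r<s$, either $\omega_{r,y}$ and $\omega_{s,y}$ are the same function, or $\omega_{r,y}=1$ wherever $\omega_{s,y}>0$.
\end{defn}

Given $p$ and $z$, write
\[
m_s(y)=p_y\,\omega_{s,y}^2,\qquad M_s=\sum_ym_s(y),\qquad A_s=\sum_ym_s(y)V_{s,y}.
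\]
Thus $m_s$ is the mass remaining at step $s$, and the step tries to solve $A_s=0$ for $z_s$. We call $z$ \textbf{$\epsilon$-balanced} for $p$ if both of the following hold for every $s$:
\begin{itemize}
\item $A_s\ge-\epsilon M_s$, unless $z_s$ is the right endpoint of $I_s$;
\item $A_s\le\epsilon M_s$, unless $z_s$ is the left endpoint of $I_s$.
\end{itemize}
Note that the error is relative to the remaining mass, however small that mass is.

\begin{lemma}[Adaptive Measurements]\label{lem:adaptive}
For every plan of length $S$ and every $\epsilon>0$, there is a readout on $\prod_sI_s\times[0,1]^S$ with the following properties. For every $p$ and every minimizer $(z,w)$ of $p\cdot L$:
\begin{enumerate}
\item[(a)] $z$ is $\epsilon$-balanced for $p$;
\item[(b)] if $d_y(z_s)\le\frac13$ and $\omega_{s,y}(z)=1$ for some $s$, then $\hat p_y(z,w)=p_y$.
\end{enumerate}
\end{lemma}

\xhdr{Quantiles}
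A \emph{quantile block} of size $k$ consists of $k$ steps that share the same weights. Each has interval $[\frac12,n+\frac12]$. If $s$ is the $j$th step of the block, its test is
\[
V_{s,y}=G_y(z_s)+\eta z_s-\frac{j}{k+1},\qquad\text{where }\eta=\frac{\epsilon}{n+1}.
\]

\begin{lemma}\label{lem:quantile}
Let $z$ be $\epsilon$-balanced. Let $m$ be the remaining mass in a quantile block of size $k$, with total $M>0$. If $m(y)\ge\big(\frac1{k+1}+6\epsilon\big)M$, then $|z_s-y|<\frac14$ for some step $s$ of the block.
\end{lemma}

Theorem~\ref{thm:threshold} follows by running one block with all weights equal to $1$. Theorem~\ref{thm:abstain} and the next corollary then follow from Lemma~\ref{lem:link}, together with short lower bound arguments. All the proofs are in Appendix~\ref{app:threshold}.

\begin{corollary}\label{cor:sets}
For $n\ge1/\lambda$, the convex calibration dimension of the set prediction loss lies between $\lceil1/\lambda\rceil-1$ and $2\lfloor1/\lambda\rfloor$.
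\end{corollary}

\section{General Label-Symmetric Losses}\label{sec:symmetric}

\subsection{What the Interesting Posteriors Imply}

We now show that sparse interesting posteriors force optimal reports to name only a few heavy labels.

\begin{lemma}[Named Labels Are Heavy]\label{lem:structure}
Let $\ell$ be label-symmetric and let $k=\sigma(\ell)-1$. For every $p$ there is an optimal report $r$ such that
\[
|J_r|\le k\qquad\text{and}\qquad k\,p_y\ge p([n]\setminus J_r)\quad\text{for all }y\in J_r.
\]
\end{lemma}

\begin{proof}
The cells are finitely many closed sets that cover $\Delta$, so those of full dimension already cover it. Choose a full-dimensional cell $Q_r$ containing $p$, and let $J=J_r$. By definition $J\ne[n]$.

Let $q\in Q_r$, $y\in J$ and $y'\notin J$. By symmetry, swapping the entries $y$ and $y'$ of $\ell_r$ gives the loss vector of some report. The swap changes the expected loss under $q$ by $(q_y-q_{y'})(\ell_r(y')-\ell_r(y))$. This change is nonnegative and its second factor is positive. Therefore
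\begin{equation}\label{eq:swap}
q_y\ge q_{y'}.
\end{equation}

Call a vertex $q$ of $Q_r$ \emph{wide} if it puts mass outside $J$. A wide vertex exists because $Q_r$ has full dimension. By~\eqref{eq:swap}, its support contains all of $J$ and at least one more label. That support has at most $k+1$ elements, so $|J|\le k$.

Now fix $y\in J$. A wide vertex $q$ has at most $k+1-|J|\le k$ labels outside $J$ in its support, and each has mass at most $q_y$. Hence $kq_y\ge q([n]\setminus J)$. The same inequality is trivial at the other vertices. It is linear, so by Observation~\ref{obs:split} it holds at $p$.
\end{proof}

The lemma compares a named label only with the labels left out. In absolute terms a named label can be arbitrarily light.

\begin{example}\label{ex:runnerup}
Let the reports be $\bot$, single labels $a$, and ordered pairs $(a,b)$ of distinct labels, with
\[
\ell_\bot(y)=1,\qquad \ell_a(y)=\tfrac53-\one\{y=a\},\qquad \ell_{ab}(y)=\ell_a(y)+\tfrac23\one\{y\ne a\}-\one\{y=b\}.
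\]
When $p_a$ is close to $1$, the optimal report starts with $a$. It adds a runner-up $b$ if $b$ holds more than two thirds of the remaining probability. No fixed threshold $\tau$ captures every such $b$.
\end{example}

\subsection{A Circular Sweep}\label{sec:sweep}

\begin{theorem}[Convex Sparse Recovery]\label{thm:recovery}
For all $n$ and $k\ge1$ there is a readout of dimension $46k$ with the following property. If $|J|\le k$ and $kp_y\ge p([n]\setminus J)$ for all $y\in J$, then every label of $J$ is recovered at $p$.
\end{theorem}

One could run a quantile block, discard the labels it finds, and repeat. If the labels of $J$ lie at $k$ different scales, this takes about $k^2$ steps. We instead walk around the labels cyclically. Each step passes over about a $\frac1{4k}$ fraction of the remaining mass and discards the label on which it lands. A label heavier than that fraction cannot be passed over. A lighter label may be passed over many times, but the remaining mass halves on each lap, so the steps it wastes form a geometric series.

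\xhdr{The plan}
Set
\[
T=21k,\qquad\theta=\frac1{80k},\qquad\epsilon=\frac1{160k^2},\qquad\eta=\frac{\epsilon}{n+1}.
\]
Fix radii $\frac14=\rho_1<\rho_2<\dots<\rho_{T+2}=\frac13$. For $s\le T+1$, let $b_s:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\rho_s]$ and equal to $1$ on $[\rho_{s+1},\infty)$. Define
\[
\omega_{s,y}=\prod_{i=1}^{s-1}b_s\big(d_y(z_i)\big).
\]
The first $T$ steps form the sweep. They have intervals $[0,(T+1)n]$, the weights above, and tests
\[
V_{s,y}=G_y(z_s)-G_y(z_{s-1})+\eta(z_s-z_{s-1})-19\theta,\qquad\text{where }z_0=\tfrac12.
\]
The sweep is followed by a quantile block of size $2k$ with weights $\omega_{T+1,y}$. The plan has length $23k$.

The radii grow so that a label that is partly discarded at one step is fully discarded at the next. Indeed, suppose $r<s\le T+1$ and $\omega_{s,y}>0$. Then $d_y(z_i)>\rho_s\ge\rho_{r+1}$ for all $1\le i<s$, and so $\omega_{r,y}=1$. Hence the weights are nested, and they are nonincreasing in $s$.

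\begin{lemma}[Sweep]\label{lem:sweep}
If $z$ is $\epsilon$-balanced for $p$, then $M_{T+1}\le2\,p([n]\setminus J)$ for every set $J$ of at most $k$ labels.
\end{lemma}

After the sweep, each label of $J$ that has not been found holds a $\frac1{2k}$ fraction of what remains, and the quantile block finds it. Appendix~\ref{app:symmetric} proves the lemma and Theorem~\ref{thm:recovery}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from Theorem~\ref{thm:RA}. Let $k=\sigma(\ell)-1$. If $k\ge1$, then Lemma~\ref{lem:structure} shows that the readout of Theorem~\ref{thm:recovery} meets the hypothesis of Lemma~\ref{lem:link}. Hence $\CC(\ell)\le46k$.

If $k=0$, then by Lemma~\ref{lem:structure} every $p$ has an optimal report whose loss vector is constant. The report with the smallest constant is then always optimal, so $\CC(\ell)=0$.
\end{proof}

\begin{example}[Symmetry is needed]\label{ex:pairs}
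Group $n=2m$ labels into pairs. A report picks one label from each pair, and loses $1$ if the true label is not picked. The interesting posteriors are the point masses and the uniform distributions on the pairs, so $\sigma=2$. At the uniform distribution on $[n]$, Theorem~\ref{thm:RA} applies with $\nu=m-1$ and gives $\CC\ge m$.
\end{example}

\section{Embeddings Need More Dimensions}\label{sec:embedding}

A surrogate $L:\R^d\to\R^n_+$ \textbf{embeds} $\ell$ if there are distinct points $\varphi(r)$ with two properties~\cite{FFW20,FFW24}. First, $L(\varphi(r))=\ell_r$. Second, $\varphi(r)$ minimizes $p\cdot L$ exactly when $r\in\gamma(p)$. The logarithmic surrogate of~\cite{RTA18} is of this kind, and we show that it is the best of its kind.

\begin{theorem}\label{thm:embedding}
Some convex surrogate on $\R^d$ embeds $\ell^{1/2}$ if and only if $n\le2^d$.
\end{theorem}

The interesting posteriors of $\ell^{1/2}$ are the point masses and the midpoints $\frac12(e_i+e_j)$. An embedding must make the single point $\varphi(\bot)$ optimal at all the midpoints. This forces the points $\varphi(1),\dots,\varphi(n)$ to be pairwise antipodal, and $\R^d$ has room for only $2^d$ such points.

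The surrogates of the previous sections are smooth, while embeddings are usually \emph{polyhedral}, meaning that each $L_y$ is a maximum of finitely many affine functions. That difference does not explain the gap.

\begin{theorem}\label{thm:polyhedral}
For every $n$, the loss $\ell^{1/2}$ has a calibrated polyhedral surrogate on $\R^4$.
\end{theorem}

The two theorems together give Theorem~\ref{thm:embedding-summary}. They are proved in Appendix~\ref{app:embedding}.

\section{Open Problems}\label{sec:open}

\begin{enumerate}
\item \textbf{Exact constants:} We have not optimized the factor $46$. It cannot be less than $2$, because abstention with $\alpha<\frac12$ and $n\ge3$ has $\sigma=2$ and dimension two. Is $2$ the right factor? Even $\CC(\ell^{1/2})$ is only known to lie between $2$ and $4$ for large $n$.

\item \textbf{Losses without symmetry:} By Example~\ref{ex:pairs}, $\sigma$ is not the right parameter in general. Is the lower bound of~\cite{FFW21} tight up to a constant for every loss?

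\item \textbf{Polyhedral surrogates:} Is $\CC(\ell)$ always attained by a polyhedral surrogate, if the surrogate need not embed $\ell$?

\item \textbf{Dimension against conditioning:} In our constructions, the surrogate accuracy needed for a good decision deteriorates with $n$. What is the least dimension when the regret bound must be uniform in $n$?
\end{enumerate}

\appendix

\section{Proofs deferred from Section~\ref{sec:setting}}\label{app:setting}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
Let $h_r=\max_y\ell_r(y)$, and define the continuous functions
\[
\hat\ell_r(u)=h_r-\sum_{y\in J_r}\hat p_y(u)\,\big(h_r-\ell_r(y)\big).
\]
Let $\psi(u)$ be any report that minimizes $\hat\ell_r(u)$.

Fix $p$, and let $r^*$ be an optimal report whose named labels are recovered at $p$. Replacing $\hat p(u)$ by $p$ in the formula gives $p\cdot\ell_r$. So at a minimizer $u$ of $p\cdot L$ we have $\hat\ell_r(u)\ge p\cdot\ell_r$ for all $r$, with equality for $r^*$. In particular, $\hat\ell_r(u)>\hat\ell_{r^*}(u)$ for every $r\notin\gamma(p)$. The compact set
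\[
B=\{u\in C:\hat\ell_r(u)\le\hat\ell_{r^*}(u)\text{ for some }r\notin\gamma(p)\}
\]
therefore contains no minimizer of $p\cdot L$. By continuity, $\inf_Bp\cdot L>\min_Cp\cdot L$. Every $u$ with $\psi(u)\notin\gamma(p)$ lies in $B$, and this proves calibration.
\end{proof}

\begin{remark}[Unconstrained surrogates]\label{rem:extension}
Each surrogate that we build on a box $C$ is smooth, so its coordinates are $\Lambda$-Lipschitz for some $\Lambda$. Let $\Pi$ be the nearest-point projection onto $C$, and set
\[
\tilde L_y(u)=\min_{v\in C}\big[L_y(v)+\Lambda\|u-v\|\big]+\Lambda\|u-\Pi u\|.
\]
Both terms are convex on $\R^d$. The first is $\Lambda$-Lipschitz and agrees with $L_y$ on $C$. Hence $\tilde L_y(u)\ge L_y(\Pi u)$, with equality on $C$. If $L$ is calibrated with link $\psi$, it follows that $\tilde L$ is calibrated with link $\psi\circ\Pi$.
\end{remark}

\section{Proofs deferred from Section~\ref{sec:threshold}}\label{app:threshold}

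\begin{proof}[Proof of Lemma~\ref{lem:adaptive}]
Define
\[
P_{s,y}(z)=\omega_{s,y}^2\int_0^{z_s}V_{s,y}(z_1,\dots,z_{s-1},x)\,dx,\qquad U_{s,y}(z)=\omega_{s,y}^2\,K_y(z_s).
\]
For a small $t\in(0,1)$, let
\begin{equation}\label{eq:surrogate}
L_y(z,w)=\sum_{s=1}^St^sP_{s,y}(z)+t^{S+1}\sum_{s=1}^S\Big(\tfrac12w_s^2-w_sU_{s,y}(z)\Big),
\end{equation}
plus a constant that makes it nonnegative on the box. Below, $c_1$ and $c_2$ depend on the plan but not on $t$, on the label, or on the point of the box. We drop the index $y$ when the label is fixed, and write $\partial_r$ for $\partial/\partial z_r$.

\emph{Derivative bounds.} Let $F$ be $P_s$ or $U_s$. Then $F=\omega_s^2f$ for a smooth function $f$ of $z_1,\dots,z_s$. We claim that for all $r,r'\le s$,
\begin{equation}\label{eq:derivs}
|\partial_rF|\le c_1\omega_r^2,\qquad|\partial_r\partial_{r'}F|\le c_1\omega_r\omega_{r'}.
\end{equation}
At a point where $\omega_s=0$, the gradient of $\omega_s$ vanishes, because $\omega_s\ge0$ on all of $\R^S$. All first and second derivatives of $F$ then vanish there.

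Consider a point where $\omega_s>0$. Call an index $r\le s$ \emph{tied} if $\omega_r$ and $\omega_s$ are the same function. By nesting, an index that is not tied has $\omega_r=1$ at this point. If $r$ is tied, then $\omega_s$ does not depend on $z_r$, so $\partial_rF=\omega_r^2\,\partial_rf$ identically. The first bound follows in both cases, since all derivatives are bounded on the box. For the second bound there are three cases.
\begin{itemize}
\item If neither index is tied, boundedness suffices.
\item If only $r$ is tied, the derivative is $2\omega_r\,\partial_{r'}\omega_r\,\partial_rf+\omega_r^2\,\partial_{r'}\partial_rf=O(\omega_r)$, and $\omega_{r'}=1$.
\item If both are tied, the derivative is $\omega_r\omega_{r'}\,\partial_{r'}\partial_rf$.
\end{itemize}
This proves~\eqref{eq:derivs}.

\emph{Convexity.} Fix a point of the box and a direction $(\xi,\zeta)$, where $\xi$ moves $z$ and $\zeta$ moves $w$. Primes denote derivatives in this direction. Let $x_r=\omega_r\xi_r$. We have $\partial_s^2P_s=\omega_s^2\,\partial_sV_s\ge\eta\omega_s^2$. By~\eqref{eq:derivs} and the AM--GM inequality,
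\[
P_s''\;\ge\;\eta x_s^2-2c_1|x_s|\sum_{r<s}|x_r|-c_1\Big(\sum_{r<s}|x_r|\Big)^2\;\ge\;\frac\eta2x_s^2-c_2\sum_{r<s}x_r^2.
\]
Also by~\eqref{eq:derivs}, $|U_s'|\le c_1\sum_r|x_r|$ and $|U_s''|\le c_1(\sum_r|x_r|)^2$. Since $w_s\in[0,1]$,
\[
\Big(\tfrac12w_s^2-w_sU_s\Big)''=\zeta_s^2-2\zeta_sU_s'-w_sU_s''\;\ge\;-(U_s')^2-|U_s''|\;\ge\;-c_2\sum_rx_r^2.
\]
Add these inequalities with the coefficients in~\eqref{eq:surrogate}. The term $x_r^2$ receives $t^r\eta/2$ from $P_r$. It receives at most $2S$ negative contributions, each of size at most $c_2t^{r+1}$. Hence
\[
L_y''\ge\sum_rt^r\Big(\frac\eta2-2Sc_2t\Big)x_r^2,
\]
which is nonnegative for $t\le\eta/(4Sc_2)$.

\emph{Property (a).} We have $\partial_sP_s=\omega_s^2V_s$. The other terms of~\eqref{eq:surrogate} that depend on $z_s$ number at most $2S$, and their coefficients are at most $t^{s+1}$. By~\eqref{eq:derivs},
\[
\big|t^{-s}\partial_sL_y-\omega_{s,y}^2V_{s,y}\big|\le2Sc_1t\,\omega_{s,y}^2.
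\]
Take $t\le\epsilon/(2Sc_1)$ and average over $y\sim p$. This gives $|t^{-s}\partial_s(p\cdot L)-A_s|\le\epsilon M_s$. At a minimizer, $\partial_s(p\cdot L)\ge0$ unless $z_s$ is the right endpoint of $I_s$, and $\partial_s(p\cdot L)\le0$ unless it is the left endpoint. So $z$ is $\epsilon$-balanced.

\emph{The estimate and property (b).} The variable $w_s$ occurs in only one term of~\eqref{eq:surrogate}. At a minimizer, therefore,
\[
w_s=\sum_yp_y\,\omega_{s,y}^2K_y(z_s),
\]
as this value lies in $[0,1]$. Define the continuous function $\hat p_y(z,w)=\max_sw_sK_y(z_s)$. If $K_y(z_s)>0$, then all other bumps vanish at $z_s$, so $w_s=p_y\omega_{s,y}^2K_y(z_s)\le p_y$. Hence $\hat p_y\le p_y$ at every minimizer. Under the hypothesis of (b) we have $K_y(z_s)=\omega_{s,y}=1$, and equality holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quantile}]
Let $a=\sum_{y'<y}m(y')/M$ and $a'=a+m(y)/M$. The interval $[a+3\epsilon,a'-3\epsilon]$ lies in $(0,1)$ and has length at least $\frac1{k+1}$. So it contains $\frac j{k+1}$ for some $j\in[k]$. Let $s$ be the $j$th step of the block. On $[\frac12,n+\frac12]$ we have $G_{y'}(z)=G(z-y')$ for every label $y'$, and $0\le\eta z\le\epsilon$.

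If $z_s\le y-\frac14$, then $z_s$ is not the right endpoint, and $A_s/M\le a+\epsilon-\frac j{k+1}\le-2\epsilon$. If $z_s\ge y+\frac14$, then $z_s$ is not the left endpoint, and $A_s/M\ge a'-\frac j{k+1}\ge3\epsilon$. Both cases contradict balance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $k=\lfloor1/\tau\rfloor$ and $\epsilon=\frac16(\tau-\frac1{k+1})$, which is positive. Apply Lemma~\ref{lem:adaptive} to one quantile block of size $k$ with all weights equal to $1$. If $p_y\ge\tau$, then by property (a) and Lemma~\ref{lem:quantile}, every minimizer has a step with $|z_s-y|<\frac14$. By property (b), $y$ is recovered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstain} and Corollary~\ref{cor:sets}]
Let $\tau=1-\alpha$ for abstention, and $\tau=\lambda$ for set prediction. In both cases, every $p$ has an optimal report that names only labels with $p_y\ge\tau$. Theorem~\ref{thm:threshold} and Lemma~\ref{lem:link} give the upper bound $2\lfloor1/\tau\rfloor$. For $\alpha<\frac12$ this equals $2$.

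The cell of $\bot$, and likewise the cell of the empty set, is $\{p:\max_yp_y\le\tau\}$. Let $h=\lceil1/\tau\rceil\le n$. This cell has a vertex with $h-1$ coordinates equal to $\tau$ and one equal to $1-(h-1)\tau\in(0,\tau]$. Theorem~\ref{thm:RA} gives the lower bound $h-1$.

It remains to rule out a calibrated surrogate for $\ell^\alpha$ on an interval when $n\ge3$. At $e_y$ the only optimal report is $y$. So calibration gives a point $u_y$ such that $L_y(u_y)<L_y(u)$ whenever $\psi(u)\ne y$. In particular $\psi(u_y)=y$. Rename three labels so that $u_1<u_2<u_3$. Then $u_2$ is interior to the interval, so $L_1$ and $L_3$ have subgradients $g_1$ and $g_3$ there. From $L_1(u_1)<L_1(u_2)$ we get $g_1>0$, and similarly $g_3<0$. Choose $p$ supported on $\{1,3\}$ with $p_1g_1+p_3g_3=0$. Then $u_2$ minimizes $p\cdot L$, but $\psi(u_2)=2$ is not optimal at $p$. This contradicts calibration.
\end{proof}

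\section{Proofs deferred from Section~\ref{sec:symmetric}}\label{app:symmetric}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
Let $\beta=p([n]\setminus J)$, and suppose for contradiction that $M_{T+1}>2\beta$. Then
\[
M_1\ge M_2\ge\dots\ge M_{T+1}>2\beta\ge0.
\]
We will use the identity $G_y(x+n)=G_y(x)+1$, which holds for $x\ge\frac12$.

\emph{Each step moves forward by less than a lap.} We show by induction on $s\le T$ that
\[
z_{s-1}<z_s<z_{s-1}+n.
\]
The inductive hypothesis gives $\frac12\le z_{s-1}\le\frac12+(s-1)n$. If $z_s\le z_{s-1}$, then $z_s$ is not the right endpoint and $A_s\le-19\theta M_s<-\epsilon M_s$. If $z_s\ge z_{s-1}+n$, then $z_s$ is not the left endpoint and $A_s\ge(1-19\theta)M_s>\epsilon M_s$. Both cases contradict balance, which proves the claim.

In particular $z_s$ is interior to its interval, so $|A_s|\le\epsilon M_s$. Let
\[
D_s(y)=G_y(z_s)-G_y(z_{s-1})\in[0,1].
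\]
Since $0<\eta(z_s-z_{s-1})<\epsilon$ and $2\epsilon\le\theta$, we obtain
\begin{equation}\label{eq:step}
18\theta M_s\;\le\;\sum_ym_s(y)D_s(y)\;\le\;20\theta M_s=\frac{M_s}{4k}.
\end{equation}

\emph{Only light labels are skipped.} Suppose $\omega_{s+1,y}>0$. Then $\omega_{s,y}=1$. Moreover $d_y\ge\frac14$ at both $z_{s-1}$ and $z_s$, where for $s=1$ we use $z_0=\frac12$. Hence $D_s(y)\in\{0,1\}$. We say that $y$ is \emph{skipped} at step $s$ if $\omega_{s+1,y}>0$ and $D_s(y)=1$. In that case~\eqref{eq:step} gives
\begin{equation}\label{eq:skip}
p_y\le\frac{M_s}{4k}.
\end{equation}

\emph{The remaining mass halves on each lap.} Divide the steps $1,\dots,T$ into consecutive \emph{laps}. A lap that starts at step $s$ ends at the first $s'$ with $z_{s'}\ge z_{s-1}+n$. The last lap may be incomplete. Every lap covers a distance less than $2n$, so the sum of $D_i(y)$ over its steps is at most $2$.

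Consider a complete lap $s,\dots,s'$ and a label $y\in J$ with $\omega_{s'+1,y}>0$. Throughout the lap $D_i(y)\in\{0,1\}$, and these numbers sum to at least $1$. So $y$ is skipped during the lap, and~\eqref{eq:skip} gives $p_y\le M_s/(4k)$. There are at most $k$ such labels. Therefore
\[
M_{s'+1}\le\frac{M_s}4+\beta\le\frac{M_s}4+\frac{M_{s'+1}}2,\qquad\text{and so}\qquad M_{s'+1}\le\frac{M_s}2.
\]

We deduce that for every label $y$ and every $h\le T$,
\begin{equation}\label{eq:geometric}
\sum_{s\le h}\frac{D_s(y)}{M_s}\le\frac6{M_h}.
\end{equation}
To see this, let $h$ lie in lap $j$. The steps $s\le h$ of lap $j$ have $M_s\ge M_h$. For a step $s$ of an earlier lap $i$, the mass $M_s$ is at least the mass at the start of lap $i+1$. By halving, that mass is at least $2^{j-1-i}M_h$. So the sum in~\eqref{eq:geometric} is at most $\frac2{M_h}\big(1+\sum_{i<j}2^{-(j-1-i)}\big)\le\frac6{M_h}$.

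\emph{Counting the steps.} Call step $s$ \emph{special} if $\omega_{s,y}>0=\omega_{s+1,y}$ for some $y\in J$, and \emph{ordinary} otherwise. The weights are nonincreasing, so there are at most $k$ special steps. Let $N$ be the number of ordinary steps. By~\eqref{eq:step},
\[
18\theta N\le\sum_y\;\sum_{s\text{ ordinary}}\frac{m_s(y)D_s(y)}{M_s}.
\]
A label $y\in J$ contributes at an ordinary step only if it is skipped there. If it is ever skipped, let $h$ be the last step at which this happens. By~\eqref{eq:geometric} and~\eqref{eq:skip}, its total contribution is at most $6p_y/M_h\le\frac6{4k}$. So the labels in $J$ contribute at most $\frac32$ together. By~\eqref{eq:geometric} with $h=T$, the labels outside $J$ contribute at most $6\beta/M_T<3$.

Hence $18\theta N<\frac92$, that is, $N<20k$. The sweep then has fewer than $21k=T$ steps, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recovery}]
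Apply Lemma~\ref{lem:adaptive} to the plan of Section~\ref{sec:sweep}. The plan has length $23k$, so the readout has dimension $46k$. Let $p$ and $J$ be as in the theorem, let $(z,w)$ be a minimizer, and let $y\in J$. If $p_y=0$, then $0\le\hat p_y\le p_y$ gives equality. So assume $p_y>0$.

Suppose first that $d_y(z_s)\le\frac13$ for some $s\le T$, and take the first such $s$. All earlier steps have $d_y>\frac13\ge\rho_{s+1}$, so $\omega_{s,y}=1$. Property (b) gives $\hat p_y=p_y$.

Otherwise $\omega_{T+1,y}=1$, and so $M_{T+1}>0$. By property (a) and Lemma~\ref{lem:sweep},
\[
m_{T+1}(y)=p_y\ge\frac{p([n]\setminus J)}k\ge\frac{M_{T+1}}{2k}\ge\Big(\frac1{2k+1}+6\epsilon\Big)M_{T+1}.
\]
The last inequality holds because $6\epsilon\le\frac1{6k^2}\le\frac1{2k(2k+1)}$. By Lemma~\ref{lem:quantile}, some step of the final block has $|z_s-y|<\frac14$. The weight of $y$ at that step is $1$, and property (b) again gives $\hat p_y=p_y$.
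\end{proof}

\section{Proofs deferred from Section~\ref{sec:embedding}}\label{app:embedding}

A finite set $X\subset\R^d$ is \emph{antipodal} if, for any two distinct $x,x'\in X$, some linear functional is nonconstant on $X$ and attains its minimum over $X$ at $x$ and its maximum at $x'$. Danzer and Gr\"unbaum~\cite{DG62} proved that an antipodal set has at most $2^d$ points.

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Suppose that $L$ embeds $\ell^{1/2}$, and translate so that $\varphi(\bot)=0$. Fix labels $i\ne j$. The report $\bot$ is optimal at $\frac12(e_i+e_j)$, so $0$ minimizes $L_i+L_j$. Hence $L_i$ has a subgradient $g$ at $0$ such that $-g$ is a subgradient of $L_j$ at $0$. For every label $a$, the subgradient inequalities at $\varphi(a)$ read
\[
\one\{a\ne i\}\ge\tfrac12+g\cdot\varphi(a),\qquad\one\{a\ne j\}\ge\tfrac12-g\cdot\varphi(a).
\]
So $|g\cdot\varphi(a)|\le\frac12$ for all $a$, while $g\cdot\varphi(i)=-\frac12$ and $g\cdot\varphi(j)=\frac12$. The set $\{\varphi(1),\dots,\varphi(n)\}$ is therefore antipodal, and $n\le2^d$.

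The converse is due to~\cite{RTA18}, and we verify it for completeness. Give the labels distinct codes $\varphi(y)\in\{\pm1\}^d$, let $\varphi(\bot)=0$, and let
\[
L_y(u)=\tfrac12\max\Big\{0,\;\max_i\big(1-\varphi(y)_iu_i\big)\Big\}.
\]
Then $L(\varphi(r))=\ell_r$ for every report. We have $L_y\ge0$. For $y\ne y'$, a coordinate on which the two codes differ shows that $L_y+L_{y'}\ge1$. Thus, for every $u$, the inequality $p\cdot L(u)\ge\min_rp\cdot\ell_r$ holds at every interesting posterior $p$. On each cell this inequality is linear in $p$, so by Observation~\ref{obs:split} it holds on all of $\Delta$. Hence $L$ embeds $\ell^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polyhedral}]
The construction builds on the classical fact that a point holding a majority of the weight is a geometric median. Choose distinct points $x_1,\dots,x_n$ on a circle in $\R^2$, and pairwise linearly independent vectors $v_1,\dots,v_n\in\R^2$. For $i\ne j$, let $\delta_{ij}=\|x_i-x_j\|$. Let $g_{ij}\in\R^2$ solve $g_{ij}\cdot v_i=1$ and $g_{ij}\cdot v_j=-1$, so that $g_{ji}=-g_{ij}$. For $u=(x,v)\in\R^2\times\R^2$, define
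\[
F_{ij}(u)=\frac{(x-x_i)\cdot(x_j-x_i)}{\delta_{ij}}+g_{ij}\cdot v,\qquad L_i(u)=\max\Big\{0,\;\max_{j\ne i}F_{ij}(u)\Big\}.
\]
Since $F_{ij}+F_{ji}=\delta_{ij}$, we have $L_i+L_j\ge\delta_{ij}$. So for all $p$, $u$ and $i$,
\begin{equation}\label{eq:poly}
p\cdot L(u)\ge(2p_i-1)L_i(u)+\sum_{j\ne i}p_j\delta_{ij}.
\end{equation}

Let $u_i(s)=(x_i,sv_i)$ for $s\ge0$. At this point $F_{ij}=s$ and $F_{ji}=\delta_{ij}-s$ for all $j\ne i$. No three points of the circle are collinear, so $F_{ja}(u_i(0))<\delta_{ij}$ for $a\notin\{i,j\}$. By continuity there is a $t$ with $0<t<\min_{i\ne j}\delta_{ij}$ such that
\[
L_i(u_i(s))=s,\qquad L_j(u_i(s))=\delta_{ij}-s\qquad\text{for all }i\ne j\text{ and }s\in[0,t].
\]
Thus~\eqref{eq:poly} is tight at $u_i(0)$ and at $u_i(t)$. Comparing $u$ with these two points, we find that the excess $E(u)=p\cdot L(u)-\inf p\cdot L$ satisfies
\[
E(u)\ge(2p_i-1)L_i(u),\qquad E(u)\ge(1-2p_i)\big(t-L_i(u)\big).
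\]

Let $\psi(u)=i$ if $L_i(u)<t/2$. This holds for at most one $i$, because $L_i+L_j>t$. If it holds for no $i$, let $\psi(u)=\bot$. Now suppose $\psi(u)\notin\gamma(p)$. If $\psi(u)=\bot$, then $p_i>\frac12$ for some $i$, and the first bound gives $E(u)\ge(2p_i-1)t/2$. If $\psi(u)=i$, then $p_i<\frac12$, and the second bound gives $E(u)\ge(1-2p_i)t/2$. For fixed $p$ these are finitely many positive numbers, so $L$ is calibrated.
\end{proof}

\end{document}
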